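# A short proof of the Gloter–Yoshida oracle inequality for diffusion matrix estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gloter and Yoshida proved an oracle inequality for the generalization error of a quasi-likelihood estimator of a diffusion matrix with strongly mixing covariates. We give a short, self-contained proof. Their kernel comparison theorems are replaced by a count of visits to small cubes, and their stopping and peeling argument by one exponential moment bound. The proof needs fewer assumptions and removes a factor $\log n$ from the entropy and covering-radius terms.

## 1. Setting and results

### 1.1 The model

On a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),P)$, let
$$dY_t=b(X_t)\,dt+\sigma(X_t)\,dw_t,\qquad dX_t=b^X_t\,dt+\sigma^X_t\,dw^X_t .$$
Here $Y_t\in\mathbb R^m$ and $X_t\in\mathbb R^d$. The processes $w,w^X$ are possibly correlated $(\mathcal F_t)$-Wiener processes, and $b^X,\sigma^X$ are progressively measurable. We observe $(X,Y)$ at the times $t_j=jh$, $0\le j\le n$, and put
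$$T=nh,\qquad x_j=X_{t_{j-1}},\qquad y_j=h^{-1}(Y_{t_j}-Y_{t_{j-1}})(Y_{t_j}-Y_{t_{j-1}})^\top .$$
The goal is to estimate $S^*=\sigma\sigma^\top$ on a compact set $\mathcal X\subset\mathbb R^d$, whose interior is denoted $\mathcal X^\circ$. We write $\langle A,B\rangle=\operatorname{tr}(AB^\top)$ and $|A|^2=\langle A,A\rangle$. The norm of $L^p(P)$ is $\|\cdot\|_p$.

Fix $\beta>0$ and let $\ell$ be the largest integer strictly below $\beta$. The $C^\beta$ norm on an open set is the sum of the sup norms of the derivatives of order at most $\ell$ and the $(\beta-\ell)$-Hölder seminorm of the $\ell$-th derivative. Fix also:

- a family $\mathbb S$ of measurable maps from $\mathcal X$ to symmetric $m\times m$ matrices, with all eigenvalues in one interval $[\lambda_-,\lambda_+]\subset(0,\infty)$;
- a subfamily $\mathbb B\subset\mathbb S$ that is bounded in $C^\beta(\mathcal X^\circ)$ and contains $S^*|_{\mathcal X}$;
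- a weight $W\ge0$ supported in $\mathcal X$, with $W^{1/2}\in C^\beta(\mathbb R^d)$.

Expressions containing a factor $W$ or $W^{1/2}$ are taken to be zero outside $\mathcal X$. For some open set $O\supset\mathcal X$ we assume the following.

**(H1)** The functions $b$ and $S^*$ are $C^2$ on $O$, and $\sup_t\|(|b_t^X|+|\sigma_t^X|)1_O(X_t)\|_p<\infty$ for every $p\ge2$.

**(H2)** There are constants $p_0>2$ and $K_0$ such that $\|Y_{t_j}-Y_{t_{j-1}}\|_{p_0}\le K_0h^{1/2}$ for all $j$.

**(H3)** For some $\gamma>0$ and all $s>0$, we have $\alpha(s)\le\gamma^{-1}e^{-\gamma s}$. Here $\alpha(s)$ is the supremum of $|P(A\cap B)-P(A)P(B)|$ over $t\ge0$, $A\in\sigma(X_u:u\le t)$ and $B\in\sigma(X_u:u\ge t+s)$.

**(H4)** There are constants $c_\pm>0$ such that $c_-\operatorname{Leb}(A)\le P(X_t\in A)\le c_+\operatorname{Leb}(A)$ for all $t\ge 0$ and all Borel sets $A\subset\mathcal X$.

All of this is contained in the setting and conditions [A1], [A2] of Gloter and Yoshida [2]. Stationarity is not assumed.

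### 1.2 The estimator

For $S\in\mathbb S$, define the contrast and the loss by
$$\Phi(S)=\frac1{2n}\sum_{j=1}^nW(x_j)\big\{\langle S(x_j)^{-1},y_j\rangle+\log\det S(x_j)\big\},$$
$$U(x,S)=\frac{W(x)}2\Big\{\langle S(x)^{-1}-S^*(x)^{-1},S^*(x)\rangle+\log\frac{\det S(x)}{\det S^*(x)}\Big\}.$$
Put
$$L(S)=\Phi(S)-\Phi(S^*),\qquad U_n(S)=\frac1n\sum_jU(x_j,S),\qquad |F|_n^2=\frac1n\sum_jW(x_j)|F(x_j)|^2 .$$

Let $\mathfrak F\subset\mathbb S$ be any model class, for example a class of neural networks. Let $S_1,\dots,S_N\in\mathbb S$, with $N\ge2$, be a $\delta$-net of $\mathfrak F$. This means that each $S\in\mathfrak F$ is within $\delta$ of some $S_k$, entrywise and uniformly on $\operatorname{supp}W$.

The estimator of [2] has two stages, $\hat S^0\in\mathfrak F$ and $\hat S\in\mathbb B$. Both are measurable functions of the data. Their optimization errors are
$$\Delta=E\Big[\Phi(\hat S^0)-\inf_{S\in\mathfrak F}\Phi(S)\Big],\qquad \hat\Delta=E\Big[|\hat S-\hat S^0|_n^2-\inf_{S\in\mathbb B}|S-\hat S^0|_n^2\Big].$$
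As in [2], the infima are understood to be measurable. Let $L'$ and $U_n'$ denote $L$ and $U_n$ computed from an independent copy of $(X,Y)$. The generalization error and its predictable version are
$$R=E\,L'(\hat S),\qquad R^p=E\,U_n'(\hat S).$$

### 1.3 The known result

Comte, Genon-Catalot and Rozenholc [1] obtained risk bounds for penalized least squares estimators of a scalar diffusion coefficient. Hoffmann and Ray [4] obtained minimax rates for the scalar diffusivity of a multidimensional reflected diffusion. For diffusion matrices, mixing covariates and arbitrary model classes, the best result we know is the main theorem of [2].

**Theorem A** (Gloter–Yoshida [2, Theorem 3.4]). *Let $\beta\ge2$ and assume [A1], [A2] of [2]. Let $h,\mathfrak F,N,\delta$ depend on $n$, with $h\to0$ and $T\to\infty$. Put $\gamma_n=n^{-1}(\log n)\log N$. Suppose that*
$$T\gamma_n^{d/(2\beta)}(\log n)^{-3}\to\infty, \tag{1}$$
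*and that*
$$\log\log n=O(\log N),\qquad \gamma_n\to0,\qquad h=O(n^{-\epsilon_0})\ \text{ for some }\epsilon_0>0. \tag{2}$$
*Then there is a constant $C$ such that, for all $n$,*
$$R\vee R^p\le C\Big(\Delta+\hat\Delta+\inf_{S\in\mathfrak F}EU_n(S)+\frac{(\log n)\log N}{n}+\delta\log n+h^2\Big). \tag{3}$$

We know of no proof other than the original one, which uses three comparison theorems, nine lemmas and two appendices.

### 1.4 What is new

We prove the following stronger statement directly.

**Theorem 1.** *Assume (H1)–(H4), $h\le1$ and $T\ge2$. Then*
$$R\vee R^p\le C\Big(\Delta+\hat\Delta+\inf_{S\in\mathfrak F}EU_n(S)+\frac{\log N}{n}+\delta+h^2+\Big(\frac{\log^2T}{T}\Big)^{2\beta/d}\Big). \tag{4}$$
*The constant $C$ depends only on the fixed objects and constants of §1.1. It does not depend on $n,h,\mathfrak F,N,\delta$ or on the estimators.*

**Theorem 1 implies Theorem A.** For large $n$ we have $h\le1$, $2\le T\le n$ and $\log n\ge1$. By (1) we also have $T\gamma_n^{d/(2\beta)}\ge(\log n)^3\ge\log^2T$ for large $n$. So the last term of (4) is at most $\gamma_n$, and (3) follows. For the finitely many remaining $n$, the risks are bounded by (H2), while the bracket in (3) is at least $h^2>0$. Enlarging $C$ covers these cases. ∎

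Thus Theorem A holds without (2). It also holds without the restriction $\beta\ge2$, the continuity of $\sigma$ required in [A1], and the equicontinuity of the densities required in [A2].

The main contribution is the proof, which differs from the original as follows.

| Task | Proof in [2] | This proof |
|---|---|---|
| Localization | Stopping times and logarithmic truncation | Multiply the coefficients by a cutoff |
| Uniformity over $\mathfrak F$ | Self-normalization, dyadic peeling, Brownian time change, integration of tails | One exponential moment and Jensen's inequality |
| Passing from empirical to population risk | Higher-order kernels, band-limited approximation, Fourier support and kernel tail estimates | A polynomial exceeds half its maximum on some subcube |
| Use of mixing | Bernstein inequality of Merlevède, Peligrad and Rio | The definition of $\alpha(s)$ |

No result of [2] is used. From stochastic calculus we need Itô's formula, the Itô isometry, the Burkholder–Davis–Gundy (BDG) inequality, and two textbook facts [9, Chapter IV]. For a continuous local martingale $M$ with $M_0=0$, the process $e^{M-\langle M\rangle/2}$ is a supermartingale, and $M_t=0$ a.s. on $\{\langle M\rangle_t=0\}$.

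**Credit for the ideas.** We keep from [2] the division into an empirical bound and a comparison of norms, the equivalence (5), and the projection step (13). Treating squared increments as regression data is classical; see [1]. Section 3 uses the offset method of Liang, Rakhlin and Sridharan [6]. Ziemann and Tu [12] combined its martingale form with a one-sided comparison of norms, following Mendelson [7]. Lemma 4 is the local polynomial argument behind sampling inequalities [8, 11]; see [5] for independent random points. Lemma 5 combines a product inequality of Volkonskii–Rozanov type [10] with Hoeffding's averaging over subsamples [3].

### 1.5 Conventions

Below, $c$ and $C$ are positive constants of the kind described in Theorem 1, and $\asymp$ means comparable up to such constants. We write $E_j=E[\,\cdot\mid\mathcal F_{t_{j-1}}]$.

For $S\in\mathbb S$ and $x\in\mathcal X$, the eigenvalues $\lambda_i$ of $S^{-1/2}S^*S^{-1/2}$ at $x$ lie in a fixed compact subset of $(0,\infty)$. Hence
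$$2U(x,S)=W\sum_i(\lambda_i-1-\log\lambda_i)\asymp W\sum_i(\lambda_i-1)^2=W\,|S^{-1/2}(S^*-S)S^{-1/2}|^2\asymp W\,|S-S^*|^2 . \tag{5}$$
In particular, $U_n(S)\asymp|S-S^*|_n^2$.

## 2. The squared increments

**Lemma 2.** *On $\{x_j\in\mathcal X\}$ we can write $y_j-S^*(x_j)=\xi_j+\rho_j+\eta_j$, where $\xi_j$ is $\mathcal F_{t_j}$-measurable and*
$$E_j\xi_j=0,\qquad E_je^{c|\xi_j|}\le C,\qquad E|\rho_j|^2\le Ch^2,\qquad E|\eta_j|\le Ch^2 .$$

*Proof.* Put $s=t_{j-1}$ and $J=[s,s+h]$. Let $g\in C_c^2(O)$. By Itô's formula and (H1), the drift and diffusion coefficients of $g(X_t)$ are bounded in every $L^p$, uniformly in $t$. The Minkowski and BDG inequalities therefore give
$$\Big\|\sup_{t\in J}|g(X_t)-g(X_s)|\Big\|_p\le C_{g,p}\,h^{1/2},\qquad \sup_{t\in J}\big\|E_j[g(X_t)-g(X_s)]\big\|_2\le C_g\,h. \tag{6}$$

Fix $\psi,\chi\in C_c^\infty(O)$ with $\psi=1$ on $\mathcal X$ and $\chi=1$ on $\operatorname{supp}\psi$. Put $\tilde b=\chi b$, $\tilde\sigma=\chi\sigma$ and $\tilde S=\chi^2S^*$. Then (6) applies to $\psi$, $\tilde b$ and $\tilde S$. Moreover $\tilde\sigma$ is bounded, since $|\tilde\sigma|^2=\operatorname{tr}\tilde S$. Define
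$$D=\int_J\tilde b(X_t)\,dt,\qquad I=\int_J\tilde\sigma(X_t)\,dw_t,\qquad V=h^{-1}(D+I)(D+I)^\top,$$
$$\xi_j=V-E_jV,\qquad \rho_j=E_jV-\tilde S(x_j),\qquad \eta_j=1_{\mathcal X}(x_j)(y_j-V).$$
These three terms have the required sum.

*The term $\xi_j$.* Each coordinate $I_i$ is a martingale increment with bracket at most $Ch$. The exponential supermartingale gives $E_je^{\lambda I_i}\le e^{C\lambda^2h}$ for all real $\lambda$. By Chernoff's bound, $P(|I|^2>hu\mid\mathcal F_s)\le Ce^{-cu}$ for $u>0$. Since $|D|\le Ch$, we obtain $E_je^{c|V|}\le C$ for a smaller $c$. It follows that $|E_jV|\le C$ and $E_je^{c|\xi_j|}\le C$.

*The term $\rho_j$.* Let $D_0=D-h\tilde b(X_s)$. The Itô isometry and $E_jI=0$ give
$$h\rho_j=\int_JE_j[\tilde S(X_t)-\tilde S(X_s)]\,dt+E_j[D_0I^\top+ID_0^\top]+E_j[DD^\top].$$
Each of the three terms has $L^2$ norm at most $Ch^2$. For the first, use (6). For the second, use $\|D_0\|_4\le Ch^{3/2}$, which follows from (6), and $\|I\|_4\le Ch^{1/2}$. For the third, use $|D|\le Ch$.

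*The term $\eta_j$.* Let $B=\{\sup_{t\in J}|\psi(X_t)-\psi(X_s)|\ge1\}$. On $\{x_j\in\mathcal X\}\setminus B$ we have $\psi(X_t)>0$, and hence $\chi(X_t)=1$, throughout $J$. On that event, therefore, $Y_{s+h}-Y_s=D+I$ a.s. Thus $\eta_j=\eta_j1_B$.

By (6), $P(B)\le C_ph^{p/2}$ for every $p\ge2$. By (H2) and the bound on $V$, $\|\eta_j\|_{p_0/2}\le C$. Taking $p$ large, Hölder's inequality gives $E|\eta_j|\le CP(B)^{1-2/p_0}\le Ch^2$. ∎

## 3. The empirical risk

This section uses neither mixing nor the density bounds.

**Proposition 3.** *For every deterministic $S\in\mathbb S$,*
$$EL(S)\le\tfrac32EU_n(S)+Ch^2. \tag{7}$$
*Moreover,*
$$EU_n(\hat S^0)\le4\Delta+6\inf_{S\in\mathfrak F}EU_n(S)+C\Big(\frac{\log N}n+\delta+h^2\Big). \tag{8}$$

*Proof.* Put
$$a_j(S)=\tfrac12W(x_j)\big(S(x_j)^{-1}-S^*(x_j)^{-1}\big),\qquad M(S)=\frac1n\sum_j\langle a_j(S),\xi_j\rangle .$$
The definitions and Lemma 2 give
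$$L(S)=U_n(S)+M(S)+\frac1n\sum_j\langle a_j(S),\rho_j+\eta_j\rangle .$$
The maps $A\mapsto A^{-1}$ and $A\mapsto\log\det A$ are bounded and Lipschitz on the symmetric matrices with spectrum in $[\lambda_-,\lambda_+]$. With (5), this shows that $|a_j(S)|\le C$ and $|a_j(S)|^2\le CU(x_j,S)$. Hence
$$|\langle a_j(S),\rho_j+\eta_j\rangle|\le\tfrac12U(x_j,S)+C(|\rho_j|^2+|\eta_j|).$$
So, simultaneously for all $S\in\mathbb S$,
$$|L(S)-U_n(S)-M(S)|\le\tfrac12U_n(S)+Z, \tag{9}$$
where $Z=\frac Cn\sum_j(|\rho_j|^2+|\eta_j|)$ satisfies $EZ\le Ch^2$. For deterministic $S$ we have $EM(S)=0$, and (7) follows.

Now put $G(S)=-M(S)-\frac14U_n(S)$. By (9),
$$\tfrac14U_n(\hat S^0)\le L(\hat S^0)+G(\hat S^0)+Z. \tag{10}$$
To bound $G$, fix a deterministic $S\in\mathbb S$ and use $e^u\le1+u+u^2e^{|u|}$. For a small enough constant $\theta>0$, Lemma 2 gives
$$E_je^{-\theta\langle a_j(S),\xi_j\rangle}\le1+\theta^2|a_j(S)|^2\,E_j\big[|\xi_j|^2e^{C\theta|\xi_j|}\big]\le1+C\theta^2U(x_j,S)\le e^{\theta U(x_j,S)/4}.$$
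Successive conditioning yields $Ee^{\theta nG(S)}\le1$. By Jensen's inequality,
$$E\max_kG(S_k)\le\frac1{\theta n}\log\sum_kEe^{\theta nG(S_k)}\le\frac{\log N}{\theta n}.$$
If $S$ is within $\delta$ of $S_k$, the Lipschitz bounds give $|G(S)-G(S_k)|\le C\delta\,(1+\frac1n\sum_j|\xi_j|)$. Therefore
$$EG(\hat S^0)\le\frac{\log N}{\theta n}+C\delta .$$
Finally, $EL(\hat S^0)\le\Delta+\inf_{S\in\mathfrak F}EL(S)$. Taking expectations in (10) and using (7) proves (8). ∎

## 4. From the empirical norm to the $L^2$ norm

For $S\in\mathbb B$, let $f_S=W^{1/2}(S-S^*)$. Let $\mu$ be the empirical distribution of $x_1,\dots,x_n$, so that $|S-S^*|_n^2=\int|f_S|^2d\mu$. We will bound $\int|f_S|^2dx$ in terms of this quantity. Smoothness reduces the problem to showing that small cubes are visited often enough, and that event does not involve $S$.

A *cube of side $r$* is a set $Q=z+[0,r)^d$. Given an integer $K$, its *cells* are the $K^d$ cubes of side $r/K$ that partition it.

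**Lemma 4.** *There are constants $K$ and $C$ such that the following holds for every $S\in\mathbb B$ and every cube $Q$ of side $r>0$.*

*(a) If $Q\not\subset\mathcal X^\circ$, then $\sup_Q|f_S|\le Cr^\beta$.*

*(b) If $Q\subset\mathcal X^\circ$, then some cell $q$ of $Q$ satisfies $\sup_Q|f_S|\le2\inf_q|f_S|+Cr^\beta$.*

*Proof.* (a) Pick $z\in Q\setminus\mathcal X^\circ$. It lies in the closure of the open set $\mathbb R^d\setminus\mathcal X$, on which $W^{1/2}=0$. So all derivatives of $W^{1/2}$ of order at most $\ell$ vanish at $z$. Taylor's formula gives $|f_S|\le CW^{1/2}\le Cr^\beta$ on $Q$.

(b) On $Q$, each of the bounded functions $W^{1/2}$ and $S-S^*$ is within $Cr^\beta$ of a Taylor polynomial of degree at most $\ell$. Since $r\le\operatorname{diam}\mathcal X$, the product $\Pi$ of these polynomials satisfies $\sup_Q|f_S-\Pi|\le Cr^\beta$.

Matrix-valued polynomials of degree at most $2\ell$ form a finite-dimensional space. On the unit cube, their Lipschitz seminorm is therefore bounded by a fixed multiple of their sup norm. By scaling, there is an integer $K=K(d,m,\ell)$ such that
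$$|\Pi(x)-\Pi(x')|\le\frac K{2r}\,|x-x'|_\infty\,\sup_Q|\Pi|\qquad(x,x'\in\overline Q).$$
Take a cell $q$ whose closure contains a maximum point of $|\Pi|$ on $\overline Q$. Then $\inf_q|\Pi|\ge\frac12\sup_Q|\Pi|$, and (b) follows. ∎

**Lemma 5.** *Let $\kappa=2\beta/d$. There is a deterministic $\varepsilon$, with $0<\varepsilon\le C(\log^2T)/T$, such that every Borel set $A$ with $\inf_tP(X_t\in A)\ge\varepsilon$ satisfies*
$$P\big(\mu(A)<\varepsilon/4\big)\le CT^{-\kappa}.$$

*Proof.* Set
$$s=1+\gamma^{-1}(2\kappa+1)\log T,\qquad g=\lceil s/h\rceil,\qquad \nu=n/g,\qquad \varepsilon=4\kappa(\log T)/\nu .$$
Since $1\le s\le gh\le2s$, we have $T/(2s)\le\nu\le T$. This gives the bound on $\varepsilon$. With (H3), it also gives $\nu\alpha(s)\le\gamma^{-1}T^{-2\kappa}$.

Let $F$ and $F'$ take values in $[0,1]$ and depend on $(X_u)_{u\le t}$ and $(X_u)_{u\ge t+s}$ respectively. Then
$$E[FF']-EF\,EF'=\int_0^1\!\!\int_0^1\big[P(F>u,F'>v)-P(F>u)P(F'>v)\big]\,du\,dv\le\alpha(s). \tag{11}$$

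Let $A$ be as in the statement, so that necessarily $\varepsilon\le1$. Split $\{1,\dots,n\}$ into its $g$ residue classes modulo $g$. Each class has between $\nu-1$ and $\nu+1$ elements, and its observation times are at least $s$ apart. Let $H_i$ be the number of indices $j$ in class $i$ with $x_j\in A$.

The variable $e^{-H_i}$ is a product of factors $e^{-1_A(x_j)}\in[0,1]$, each with mean at most $1-\varepsilon/2$. Splitting off one factor at a time with (11) gives
$$Ee^{-H_i}\le(1-\varepsilon/2)^{\nu-1}+\nu\alpha(s)\le2e^{-\nu\varepsilon/2}+\nu\alpha(s)\le CT^{-2\kappa}.$$
Since $\nu\mu(A)=\frac1g\sum_iH_i$, convexity gives the same bound for $Ee^{-\nu\mu(A)}$. By Markov's inequality,
$$P\big(\mu(A)<\varepsilon/4\big)\le e^{\nu\varepsilon/4}\,CT^{-2\kappa}=CT^{-\kappa}.\qquad∎$$

**Proposition 6.** *There is a random variable $\Gamma$ such that*
$$\int|f_S|^2dx\le C|S-S^*|_n^2+\Gamma\quad\text{for all }S\in\mathbb B,\qquad E\Gamma\le C\Big(\frac{\log^2T}T\Big)^{2\beta/d}. \tag{12}$$

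*Proof.* Take $K$ and $\varepsilon$ from Lemmas 4 and 5, and define $r$ by $c_-(r/K)^d=\varepsilon$. Consider the cubes $Q$ of the grid of mesh $r$ that meet $\mathcal X$. Since $r\le C$, their total volume is at most $C$.

Call $Q$ *bad* if $Q\subset\mathcal X^\circ$ and some cell $q$ of $Q$ has $\mu(q)<\varepsilon/4$. By (H4) and Lemma 5, each cube is bad with probability at most $CK^dT^{-\kappa}$.

For every $Q$ and every $S\in\mathbb B$, we claim that
$$\int_Q|f_S|^2dx\le C\int_Q|f_S|^2d\mu+Cr^d\big(r^{2\beta}+1_{\{Q\text{ bad}\}}\big).$$
If $Q\not\subset\mathcal X^\circ$, this follows from Lemma 4(a). If $Q$ is bad, it follows from $|f_S|\le C$. In the remaining case, every cell satisfies $r^d\le C\mu(q)$. Then $r^d\inf_q|f_S|^2\le C\int_Q|f_S|^2d\mu$, and the claim follows from Lemma 4(b).

Sum over $Q$, and let $\Gamma$ be the sum of the last terms. Then $E\Gamma\le C(r^{2\beta}+T^{-\kappa})\le C(\varepsilon^\kappa+T^{-\kappa})$, which proves (12). ∎

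## 5. Proof of Theorem 1

Since $S^*\in\mathbb B$, the definition of $\hat\Delta$ gives $E|\hat S-\hat S^0|_n^2\le\hat\Delta+E|S^*-\hat S^0|_n^2$. By the triangle inequality and (5),
$$E|\hat S-S^*|_n^2\le2\hat\Delta+4E|\hat S^0-S^*|_n^2\le2\hat\Delta+C\,EU_n(\hat S^0). \tag{13}$$

Given the data, $\hat S$ is a fixed element of $\mathbb B$, and the independent copy has the law of $(X,Y)$. Thus (5) and (H4), followed by (12) and (13), give
$$R^p\le C\,E\int|f_{\hat S}|^2dx\le C\Big(\hat\Delta+EU_n(\hat S^0)+\Big(\frac{\log^2T}T\Big)^{2\beta/d}\Big).$$
Inserting (8) proves (4) for $R^p$. The same conditioning, with (7) applied to the copy, gives $R\le\frac32R^p+Ch^2$. This proves (4) for $R$. ∎
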